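# The Exact Cost of Pure Bundling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells $k$ goods to a buyer whose values are additive and independently distributed. We show that one price for the grand bundle always earns at least a $1/k$ fraction of the optimal revenue. This matches an example of Hart and Nisan, and so determines the worst-case performance of pure bundling for every $k$. The result places no restriction on the value distributions and allows arbitrary menus of lotteries. The same guarantee holds when the seller offers only "any two goods" at a single price.

## 1 Introduction

Many sellers offer their whole catalogue at one price. The revenue-maximizing mechanism is usually far more complicated. Even with two independently valued goods, it can require a continuum of lotteries (Daskalakis, Deckelbaum and Tzamos, 2017). How much can a seller lose by offering only the bundle?

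Hart and Nisan (2017) formalized this question as the search for the largest fraction of optimal revenue that bundling guarantees across all independent distributions. They showed that this fraction is of order $1/k$. Their upper bound comes from goods whose values lie on very different scales.

**Example 1.** Fix $L>2$. Good $j\in\{1,\dots,k\}$ is worth $L^j$ with probability $L^{-j}$ and zero otherwise, independently across goods.

**Separate prices.** Charging $L^j$ for good $j$ earns $1$ per good, and $k$ in total.

**One price.** If the bundle is worth at least $p$, then some good is worth more than $p(L-1)/L$. By a union bound, this has probability at most $(L/(L-1))^2/p$. Bundling therefore earns at most $(L/(L-1))^2$, which tends to $1$ as $L\to\infty$. $\diamondsuit$

Separate prices can never beat bundling by more than a factor of $k$, since no single good earns more than the bundle. However, a general mechanism can earn strictly more than separate prices, and it might do so while also exploiting the differences in scale in Example 1. The best previous bound on the ratio of optimal to bundling revenue, due to Giannakopoulos and Hahn (2026), is

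$$k+1-\int_0^1\frac{1-t^{1/k}}{1-t}\,dt .$$

This equals $1+2\ln 2\approx2.386$ for two goods and is $k+1-o(1)$ for many goods.

**Outline of contribution.** We prove that the worst-case ratio is exactly $k$ (Theorem 1). This follows from a stronger bound that uses only the buyer's two highest values and accounts for how much of each good the menu offers (Theorem 2). The stronger bound also gives exact guarantees for selling a single lottery and for buyers with limited demand.

**The argument.** We divide each good into infinitesimal slices of allocation probability, and give each unit of slices a budget equal to the bundling revenue. A slice can exceed its budget only if its price falls when the buyer's value for another good rises. Incentive compatibility then forces the other good to carry a matching payment at a lower price. We show that the unused budget on those cheaper slices covers all the excess.

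**Related literature.** Ben-Moshe, Hart and Nisan (2022) prove the factor $k$ for mechanisms whose payments are nondecreasing in the buyer's values. Optimal mechanisms need not have this property, even for two i.i.d. goods (Hart and Reny, 2015). If values may be correlated and mechanisms are unrestricted, no finite factor is possible (Briest, Chawla, Kleinberg and Weinberg, 2015; Hart and Nisan, 2019). Our result shows that independence gives the same guarantee as monotone payments.

Additional assumptions give constant factors. Li and Yao (2013) prove one for i.i.d. goods, and Huang (2026) obtains the tight factor $2$ for regular goods. Babaioff, Immorlica, Lucier and Weinberg (2020) show that the better of separate selling and bundling is within a constant factor of optimal. Huang (2026) and Giannakopoulos and Hahn (2026) sharpen that constant. Their bounds for general distributions add a residual term to a sum of one-good terms. To reach the factor $k$, this residual must be absorbed completely.

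On a technical level, we use the convex representation of incentives (Rochet, 1987) and the decomposition of one-good mechanisms into posted prices (Myerson, 1981). Our expression for the buyer's rent can be read as a dual flow in the sense of Cai, Devanur and Weinberg (2016), whose flow also lowers the highest value first. Bergemann, Cai, Wang, Wu and Xu (2026) study such flows as Markov chains. We also convert a bound on the revenue at every price into a pointwise bound along quantiles, as Dai and Koh (2024) do in a one-good pricing problem. The proofs below are self-contained.

**Organization.** Section 2 presents the model and Section 3 the main results. Section 4 describes the accounting behind them. Section 5 gives extensions and Section 6 concludes. The remaining proofs are in the Appendix.

## 2 Model

**Values.** There are $k\ge2$ goods and one risk-neutral buyer. Her values $X=(X_1,\dots,X_k)$ are independent, nonnegative random variables. We write $M=\max_jX_j$, and $S_2$ for the sum of the two largest values.

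**Notation.** We write $z_+=\max\{z,0\}$, use $\wedge$ and $\vee$ for minimum and maximum, and let $\mathbb E[Z;A]=\mathbb E[Z\mathbf 1_A]$.

**Mechanisms.** A menu is a set of pairs $(a,s)\in[0,1]^k\times\mathbb R_+$ containing $(0,0)$. An entry gives good $j$ with probability $a_j$ and charges $s$, so type $x$ obtains utility $a\cdot x-s$. A mechanism is a menu together with a measurable choice $(a(x),s(x))$ of a best entry for each type. For revenue maximization, this is equivalent to allowing all incentive compatible and individually rational mechanisms (Hart and Nisan, 2017, Section 2).

**Revenues.** Let $\mathrm{Rev}(X)$ be the supremum of $\mathbb E[s(X)]$ over mechanisms, and let

$$\mathrm{BRev}(X)=\sup_{p\ge0}\,p\,\mathbb P\Big(\sum_jX_j\ge p\Big),\qquad B_2(X)=\sup_{p\ge0}\,p\,\mathbb P(S_2\ge p).$$

The first is the best revenue from pure bundling. The second is the best revenue from letting the buyer choose any two goods at one price. Clearly $B_2(X)\le\mathrm{BRev}(X)$.

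## 3 The guarantee of pure bundling

**Theorem 1.** *For any $k$ independent goods,*

$$\mathrm{Rev}(X)\le k\cdot\mathrm{BRev}(X).$$

*For every $k$, the factor $k$ is the best possible.*

The second statement is Example 1. The first follows by setting every $\bar a_j=1$ in the next result.

**Theorem 2.** *Let the values be independent. If every entry of a mechanism's menu satisfies $a_j\le\bar a_j$ for each $j$, where $\bar a_j\in(0,1]$, then*

$$\mathbb E[s(X)]\le B_2(X)\sum_{j=1}^k\bar a_j .$$

To see where the difficulty lies, suppose first that payments are nondecreasing. Then $s(X)\le s(M,\dots,M)$. The right side is the payment in a one-dimensional mechanism, whose revenue is at most $k\sup_pp\,\mathbb P(M\ge p)$. This is the case covered by Ben-Moshe, Hart and Nisan (2022).

Now consider a menu from Hart and Reny (2015), in which good 1 costs $1$, good 2 costs $2$, and both together cost $4$. Type $(1,2.3)$ pays $2$, while the higher type $(2,2.7)$ pays $1$. Payments on the diagonal thus need not control payments elsewhere. Since the theorem fails for correlated values, any replacement for this argument must use independence.

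## 4 Accounting for revenue slice by slice

By scaling and discretization (Lemma 1), it suffices to prove $\mathbb E[s(X)]\le\sum_j\bar a_j$ under the following assumption. We maintain it in this section.

**Assumption 1.** The menu is finite. Each $X_j$ has finite support and $\mathbb P(X_j=0)>0$. The vector $X$ is not almost surely zero, and $B_2(X)\le1$.

**Slices.** Let $u(x)=\max_{(a,s)}(a\cdot x-s)$ be the buyer's utility. Its right partial derivative $u_j(x)$ is the largest $a_j$ among entries that are optimal at $x$. For $\theta\in(0,\bar a_j)$, the *price of slice $\theta$ of good $j$* is

$$\pi_j^\theta(x_{-j})=\inf\{z\ge0:u_j(z,x_{-j})>\theta\}\in[0,\infty].$$

The function $u_j(\cdot,x_{-j})$ is a nondecreasing, right-continuous step function. Hence, suppressing $x_{-j}$,

$$u_j(z)=\int_0^{\bar a_j}\mathbf 1\{\pi_j^\theta\le z\}\,d\theta,\qquad u(z')-u(z)=\int_0^{\bar a_j}\big[(z'-\pi_j^\theta)_+-(z-\pi_j^\theta)_+\big]d\theta. \tag{1}$$

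**Ranks.** We place all values on one common scale. List the pairs $(j,z)$, where $z>0$ is in the support of $X_j$, as $(i_1,z_1),\dots,(i_N,z_N)$ with $z_1\le\dots\le z_N$. Let $A_j^n$ be the event that $X_j=0$ or that $(j,X_j)$ is among the first $n$ pairs. Define $1<t_0<\dots<t_N=\infty$ by

$$1-\frac1{t_n}=\prod_j\mathbb P(A_j^n).$$

For $t\in(t_{n-1},t_n]$, set $i(t)=i_n$ and $T(t)=z_n$. Set $T(t_0)=0$.

Let $F_j(t_n)=\mathbb P(A_j^n)$. Between consecutive points $t_n$, hold $F_j$ constant for $j\ne i(t)$, and define $F_{i(t)}$ by

$$\prod_jF_j(t)=F(t):=1-\frac1t. \tag{2}$$

Each $F_j$ is a distribution function on $[t_0,\infty)$ whose only atom is at $t_0$. Let the *ranks* $Y_j\sim F_j$ be independent. Then $T(Y_j)$ has the law of $X_j$, so we take $X_j=T(Y_j)$. Write

$$Y=\max_lY_l,\qquad Y_{-j}=\max_{l\ne j}Y_l,\qquad F_{-j}=\prod_{l\ne j}F_l .$$

For a price $p\in[0,\infty]$, let $d(p)=1/\mathbb P(M\ge p)\in[1,\infty]$. The construction and the bound $p\,\mathbb P(M\ge p)\le1$ give

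$$T(t)<p\iff t\le d(p),\qquad d(p)\ge p,\qquad T(t)\le t. \tag{3}$$

In particular, $X_j\le Y_j$, and $X_j<p$ if and only if $Y_j\le d(p)$.

Let $X^t$ denote $X$ with coordinate $i(t)$ replaced by $T(t)$. Finally, let

$$O_j=\{t>t_0:i(t)\ne j\},\qquad \omega_j(y)=\int_{O_j\cap(y,\infty)}\frac{dt}{t^2}.$$

For $y\ge t_0$, $\omega_j(y)$ is the probability that the highest rank exceeds $y$ and belongs to a good other than $j$.

**Definition 1.** Fix a realization of the ranks, and let $p=\pi_j^\theta(X_{-j})$. Slice $(j,\theta)$ is *exposed* if $X_j<p$, $d(p)<\infty$, and

$$\pi_j^\theta(X^t_{-j})\le X_j\quad\text{for some }t\in O_j\cap(Y_{-j},d(p)].$$

In words, the buyer does not buy the slice, but would buy it if her value for another good rose to some level below $p$. By (3), exposure implies $Y\le d(p)$.

Abbreviating $\pi_j^\theta=\pi_j^\theta(X_{-j})$, define

$$\Delta=\sum_j\int_0^{\bar a_j}(\pi_j^\theta-X_j)_+\left[\frac{\mathbf 1\{(j,\theta)\text{ is exposed}\}}{d(\pi_j^\theta)}-\omega_j\big(Y\vee d(\pi_j^\theta)\big)\right]d\theta ,$$

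where the integrand is zero if $d(\pi_j^\theta)=\infty$. The first term in brackets measures a slice's excess over its budget. The second measures budget that the slice leaves unused.

**Proposition 1 (Budgets).** $\mathbb E[s(X)]\le\sum_j\bar a_j+\mathbb E[\Delta]$.

**Proposition 2 (Netting).** $\Delta\le0$ *at every realization.*

Together these prove Theorem 2. Proposition 1 uses independence and considers one good at a time. Proposition 2 uses the incentive constraints between types that differ in two coordinates. It orders each good's slices by price and matches slices across goods by cumulative payment. Within a matched group, the cheapest slice is never exposed, and its unused budget covers the remaining excess of all the others.

## 5 Extensions and generalizations

**5.1 Selling one lottery.** Suppose the seller can offer only a fixed lottery $\lambda\in(0,1]^k$, at a price of her choice. Her best revenue is $\mathrm{BRev}(\lambda X)$, where $\lambda X=(\lambda_jX_j)_j$.

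**Proposition 3.** *For independent goods, $\mathrm{Rev}(X)\le\big(\sum_j1/\lambda_j\big)\,\mathrm{BRev}(\lambda X)$. The factor is the best possible for every $\lambda$.*

*Proof.* Let $\kappa=\min_j\lambda_j$. Replacing each entry $(a,s)$ by $((\kappa a_j/\lambda_j)_j,\kappa s)$ turns a mechanism for $X$ into one for $\lambda X$ with $\kappa$ times the revenue. Apply Theorem 2 with $\bar a_j=\kappa/\lambda_j$. For tightness, let $\lambda X$ be distributed as in Example 1. Separate prices then earn $\sum_j1/\lambda_j$ from $X$. $\square$

**5.2 Limited demand.** Let $\mathcal F$ be a downward-closed family of sets of goods that contains every pair. Suppose the buyer values a set $S$ at

$$\max\Big\{\sum_{j\in I}X_j: I\subseteq S,\ I\in\mathcal F\Big\}.$$

This includes a buyer who can use at most $\ell$ goods, for any $\ell\ge2$.

**Proposition 4.** *For every such $\mathcal F$ and independent values, pure bundling earns at least $1/k$ of the optimal revenue. The fraction is the best possible.*

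*Proof.* Given an incentive compatible mechanism, replace each allocated set by the reported type's best subset in $\mathcal F$. Truthful utility is unchanged, and no misreport becomes more attractive. Values are additive on the sets now allocated, so Theorem 2 bounds the revenue by $kB_2(X)$. The grand bundle is worth at least $S_2$, so bundling earns at least $B_2(X)$.

For tightness, use Example 1 and let the buyer purchase any one good $j$ at price $L^j$. Counting only buyers with exactly one positive value gives revenue at least $k(1-1/(L-1))$. Bundling still earns at most $(L/(L-1))^2$. $\square$

## 6 Discussion

The worst case for pure bundling under independence is approached by two-point distributions and separate prices. Allowing the benchmark to use lotteries and non-monotone payments does not make it worse.

Three questions are left open. For i.i.d. goods, the worst ratio over all $k$ lies between about $1.787$ (Kupfer, 2016) and $2.5$ (Giannakopoulos and Hahn, 2026). We also do not know whether "any two goods" in Theorem 2 can be replaced by "any one good". The second-highest value enters our proof only through inequality (12). Finally, our argument treats a single buyer, and we have not determined the corresponding ratio for auctions.

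## Appendix: Proofs of results in Sections 3 and 4

### A.1 Outline and preliminaries

Lemma 1 justifies Assumption 1. Lemma 2 bounds revenue by a sum of one-slice terms. Lemma 3 bounds each term using a potential function, and Lemma 4 bounds the excess that remains. These give Proposition 1. Section A.3 proves Proposition 2.

**Lemma 1.** *If $\mathbb E[s(X)]\le\sum_j\bar a_j$ whenever Assumption 1 holds, then Theorem 2 holds.*

*Proof.* This is the standard argument of rounding values and discounting prices (see Chawla, Hartline and Kleinberg, 2007). The cases $B_2(X)\in\{0,\infty\}$ are trivial, so scale to $B_2(X)=1$. Fix $\delta,\varepsilon\in(0,1)$ and $L>0$. Let

$$X_j'=\delta\lfloor X_j/\delta\rfloor\,\mathbf 1\{X_j\le L\}\,I_j,$$

where the $I_j$ are Bernoulli with mean $1-\delta$, independent of each other and of $X$. Then $X'\le X$, so $B_2(X')\le1$.

Take the closure of the menu and multiply its prices by $1-\varepsilon$. Keep $(0,0)$ and one best entry for each of the finitely many values of $X'$. Either $X'=0$ almost surely or Assumption 1 holds, so this menu earns at most $\sum_j\bar a_j$ from $X'$.

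Suppose $x$ originally chose $(a,s)$, its rounded type $x'$ now chooses $(a',(1-\varepsilon)s')$, and $0\le x_j-x_j'\le\delta$ for all $j$. Adding the two optimality conditions gives

$$\varepsilon(s-s')\le(a-a')\cdot(x-x')\le k\delta .$$

Hence

$$(1-\varepsilon)(1-\delta)^k\,\mathbb E[s(X);M\le L]-k\delta/\varepsilon\le\sum_j\bar a_j .$$

Let $\delta\to0$, then $\varepsilon\to0$, then $L\to\infty$. $\square$

From now on Assumption 1 holds. We write

$$r=t-1,\qquad \nu(t)=\frac{F'(t)}{F(t)}=\frac1{rt},\qquad\text{so that}\quad\frac{\nu(t)}{F(t)}=\frac1{r^2}.$$

By (2), $F_j'=\nu F_j$ when $i(t)=j$, and $F_j'=0$ otherwise. For a nonempty set $I$ of goods, let $Y_I=\max_{l\in I}Y_l$. Independence gives, for every bounded measurable $g$,

$$\mathbb E[g(Y_I,X_I);Y_I>t_0]=\int_{\{i(t)\in I\}}\nu(t)\,\mathbb E[g(t,X_I^t);Y_I\le t]\,dt. \tag{4}$$

Taking $I$ to be all goods, the derivative of $\mathbb E[g(X);Y\le t]/F(t)$ is $r^{-2}\,\mathbb E[g(X^t)-g(X);Y\le t]$. Integrating from $t_0$ to $\infty$ yields

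$$\mathbb E[g(X)]-g(0)=\int_{t_0}^\infty\mathbb E[g(X^t)-g(X);Y\le t]\,\frac{dt}{r^2}. \tag{5}$$

### A.2 Proof of Proposition 1

Define

$$G_j(p)=\mathbb E[(p-X_j)_+],\qquad m_j(p)=\mathbb E[X_j;X_j<p],$$

$$\Phi_j(y,p)=\int_y^\infty\mathbf 1\{i(t)=j\}\,G_j(T(t)\wedge p)\,\frac{dt}{r^2}-m_j(p).$$

**Lemma 2.** $\displaystyle\mathbb E[s(X)]\le\sum_j\int_0^{\bar a_j}\mathbb E\big[\Phi_j\big(Y_{-j},\pi_j^\theta(X_{-j})\big)\big]\,d\theta.$

*Proof.* We have $s(x)\le\sum_jx_ju_j(x)-u(x)$ and $u(0)=0$. Apply (5) to $u$, split the integral according to $i(t)$, and use (1). With $\pi=\pi_j^\theta(X_{-j})$, slice $(j,\theta)$ contributes

$$\mathbb E[X_j;X_j\ge\pi]-\int_{\{i(t)=j\}}\mathbb E\big[(T(t)-\pi)_+-(X_j-\pi)_+;Y\le t\big]\frac{dt}{r^2}.$$

By (5) applied to $g(x)=x_j$, this equals

$$\int_{\{i(t)=j\}}\mathbb E\big[T(t)\wedge\pi-X_j\wedge\pi;Y\le t\big]\frac{dt}{r^2}-\mathbb E[X_j;X_j<\pi].$$

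On $\{Y_j\le t\}$ we have $X_j\le T(t)$, and off this event $X_j\ge T(t)$. Therefore

$$(T(t)\wedge\pi-X_j\wedge\pi)\,\mathbf 1\{Y_j\le t\}=(T(t)\wedge\pi-X_j)_+ .$$

Averaging over $Y_j$ gives the claim. $\square$

**The potential.** Fix $j$, and drop the subscript from $G$, $m$ and $\Phi$. For $t\ge t_0$, let

$$K(t)=\frac tr\,\mathbb E[1-X_j;Y_j\le t],\qquad \bar H(t)=\max\Big\{K(t),\ \max_{0\le z\le T(t)}\Big(\frac{G(z)}r-m(z)\Big)\Big\},$$

$$H(t,p)=\begin{cases}K(t)&\text{if }p>T(t),\\[4pt] \max\Big\{\dfrac{G(p)}r,\ \dfrac{G(p)+\bar H(t)}t\Big\}-m(p)&\text{if }p\le T(t).\end{cases}$$

In the last line, the first term attains the maximum exactly when $G(p)/r\ge\bar H(t)$. We call this the *first branch*, and the opposite case the *second branch*. In all cases $H(t,p)\le\bar H(t)$, and these functions are bounded.

For $p>0$ with $d=d(p)<\infty$, let

$$A(p)=\frac{(d-p)F_j(d)}{d-1},\qquad J(p)=\min\Big\{A(p),\ \frac{(d-1)A(p)+m(p)}d\Big\}.$$

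Since $A(p)\ge0$ and $m(p)\ge0$,

$$J(p)\ge\min\{A(p),m(p)\},\qquad J(p)\ge\Big(1-\frac pd\Big)\,\mathbb P(X_j<p). \tag{6}$$

Set $J(p)=1$ if $d(p)=\infty$, and $J(0)=0$.

**Lemma 3.** *For $y\ge t_0$, $p\in[0,\infty]$ and $d=d(p)$,*

$$\Phi(y,p)\le H(y,p)-\mathbf 1\{y\le d\}J(p)-\int_{O_j\cap(y,d]}\nu K\,dt-\int_{O_j\cap(y\vee d,\infty)}\Big(\nu\bar H+\frac{G(p)}{t^2}\Big)dt .$$

*Proof.* **Step 1: jumps.** Suppose $p>0$ and $d<\infty$. By (3), $\{Y_j\le d\}=\{X_j<p\}$, so $G(p)=pF_j(d)-m(p)$ and

$$K(d)-\Big(\frac{G(p)}{d-1}-m(p)\Big)=A(p)\ge0. \tag{7}$$

Thus a price that newly enters the inner maximum in $\bar H$ does not exceed $K$ on entry, and $\bar H$ is continuous. The inner maximum is attained at $T(t)$ or at an atom of $X_j$. So on each interval $(t_{n-1},t_n)$, $\bar H$ is a maximum of finitely many smooth functions. It is therefore locally Lipschitz, and almost everywhere its derivative equals that of any term attaining the maximum.

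It follows that $H(\cdot,p)$ is locally Lipschitz except for a possible jump at $d$. Every $z\le T(d)$ satisfies $z<p$, so the inner maximum in $\bar H(d)$ is at most $G(p)/(d-1)$. We may therefore replace $\bar H(d)$ by $K(d)$ in the formula for the right limit $H(d+,p)$. Equation (7) then gives

$$K(d)-H(d+,p)=J(p).$$

As $t\to\infty$, $H(t,p)\to-m(p)$ if $d<\infty$. If $d=\infty$, then $H(t,p)\to1-m(p)=J(p)-m(p)$.

**Step 2: times with $i(t)=j$.** We claim that almost everywhere

$$\partial_tH(t,p)\le-\frac{G(T(t)\wedge p)}{r^2}.$$

Using $F_j'=F_j/(rt)$,

$$K'(t)=-\frac{\mathbb E[1-X_j;Y_j\le t]}{r^2}+\frac{(1-T(t))F_j(t)}{r^2}=-\frac{G(T(t))}{r^2}.$$

This proves the claim for $p>T(t)$. On the first branch it is immediate.

On the second branch, $\bar H>G(p)/r$. So $\bar H$ is attained either by $K$ or by a price $z$ with $G(z)>G(p)$. In both cases $\bar H'\le-G(p)/r^2$. Hence

$$\partial_tH=\frac{\bar H'}t-\frac{G(p)+\bar H}{t^2}\le-\frac{G(p)}{r^2t}-\frac{G(p)}{rt}=-\frac{G(p)}{r^2}.$$

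**Step 3: times in $O_j$.** Here $K'=-\nu K$. Each function $\varphi(t)=G(z)/r-m(z)$ satisfies $\varphi'\le-\nu\varphi$, so $\bar H'\le-\nu\bar H$. For $p\le T(t)$, we claim that

$$\partial_tH\le-\nu\bar H-\frac{G(p)}{t^2}.$$

On the first branch,

$$\partial_tH+\nu\bar H\le-\frac{G(p)}{r^2}+\frac{G(p)}{r^2t}=-\frac{G(p)}{rt}\le-\frac{G(p)}{t^2}.$$

On the second branch, since $\nu/t+1/t^2=\nu$,

$$\partial_tH\le-\Big(\frac\nu t+\frac1{t^2}\Big)\bar H-\frac{G(p)}{t^2}=-\nu\bar H-\frac{G(p)}{t^2}.$$

By Step 1,

$$-m(p)=H(y,p)-\mathbf 1\{y\le d\}J(p)+\int_y^\infty\partial_tH(t,p)\,dt.$$

Substituting this into $\Phi$ and applying Steps 2 and 3 proves the lemma. $\square$

**Averaging over the other goods.** Fix $\theta$, and write

$$p=\pi_j^\theta(X_{-j}),\qquad p^t=\pi_j^\theta(X_{-j}^t),\qquad d=d(p).$$

We have $\bar H(t_0)=K(t_0)=1/F_{-j}(t_0)$, so the event $\{Y_{-j}=t_0\}$ contributes at most $1$ to $\mathbb E[H(Y_{-j},p)]$. By (4),

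$$\mathbb E[H(Y_{-j},p)]\le1+\mathbb E\int_{O_j\cap(Y_{-j},\infty)}\nu(t)H(t,p^t)\,dt .$$

Combine this with Lemma 3, using $H\le\bar H$ for $t>d$. We obtain

$$\mathbb E[\Phi(Y_{-j},p)]\le1+\mathbb E\big[D-J(p);Y_{-j}\le d\big]-\mathbb E\big[G(p)\,\omega_j(Y_{-j}\vee d);d<\infty\big], \tag{8}$$

where

$$D=\int_{O_j\cap(Y_{-j},d]}\nu(t)\big[H(t,p^t)-K(t)\big]dt .$$

**Lemma 4.** *Fix the ranks of the goods other than $j$, with $Y_{-j}\le d$. Let $q$ be the least of the finitely many prices $p^t$ with $t\in O_j\cap(Y_{-j},d]$, and let $q=\infty$ if there are none. If $d=\infty$, then $D\le J(p)$. If $d<\infty$, then*

$$D-J(p)\le\frac1d\,\mathbb E\big[(p-X_j)_+;X_j\ge q\big].$$

*Proof.* Here $p$, $d$ and $q$ are fixed numbers, and $p>0$ because $d\ge t_0>1$. Let

$$h=\mathbb P(X_j\ge q\mid X_j<p),\qquad w=1-h .$$

**Step 1: the excess at one time.** We show that, for $t\in O_j\cap(Y_{-j},d]$,

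$$F(t)\big[H(t,p^t)-K(t)\big]\le\Big(1-\frac wt\Big)\,\mathbb E\big[(X_j-1)_+;X_j\ge q,\ Y_j\le t\big]. \tag{9}$$

Suppose the left side is positive. Then $H(t,p^t)\le G(z)/r-m(z)$ for some $z\in[q,T(t)]$. On the first branch, take $z=p^t$. On the second branch, take a price attaining $\bar H(t)>K(t)$. It satisfies $G(z)>G(p^t)$, and so $z>p^t$.

Since $X_j<z$ implies $Y_j\le t$, direct computation gives

$$F(t)\Big[\frac{G(z)}r-m(z)-K(t)\Big]=\mathbb E[X_j-1;X_j\ge z,\ Y_j\le t]-\Big(1-\frac zt\Big)\mathbb P(X_j<z).$$

Let $Z=\mathbb E[(X_j-1)_+;X_j\ge z,\ Y_j\le t]$. We have $Z\le(t-z)F_j(t)$. For $z\le1$, this follows from $X_j\le t$ on $\{Y_j\le t\}$. For $z>1$, use in addition

$$\mathbb P(X_j\ge z\mid Y_j\le t)\le1-\frac{\mathbb P(M<z)}{F(t)}\le1-\frac{1-1/z}{F(t)}=\frac{t-z}{zr}.$$

Also $\mathbb P(X_j<z)\ge wF_j(d)\ge wF_j(t)$. Hence $(1-z/t)\mathbb P(X_j<z)\ge wZ/t$, which proves (9).

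**Step 2: integrating over time.** By (9) and Fubini's theorem,

$$D\le\mathbb E\Big[(X_j-1)\int_{O_j\cap(Y_j,d]}\Big(1-\frac wt\Big)\frac{dt}{r^2};\ q\vee1\le X_j<p\Big].$$

The inner integral is at most $1/(Y_j-1)$, so $D\le1$. This settles the case $d=\infty$. Assume from now on that $d<\infty$.

Let $b=F_{-j}(Y_j)/F_{-j}(d)$ and $c=1-b$. Since $\mathbf 1_{O_j}\nu=F_{-j}'/F_{-j}$ and $F_j$ is nondecreasing,

$$\int_{O_j\cap(Y_j,d]}\nu\,dt=\ln\frac1b,\qquad \int_{O_j\cap(Y_j,d]}\frac{dt}{r^2}=\int_{Y_j}^d\frac{F_{-j}'}{F_{-j}^2F_j}\,dt\le\frac c{F(Y_j)} .$$

Dropping the factor $1-w/t$ and using $F(Y_j)\ge1-1/X_j$ gives

$$D\le\mathbb E[X_jc;\ 1\le X_j<p]. \tag{10}$$

Alternatively, write $(1-w/t)/r^2=h/r^2+w\nu$ and use $X_j-1\le Y_j-1=Y_jF(Y_j)$. This gives

$$D\le\mathbb E\Big[hY_jc+w(Y_j-1)\ln\frac1b;\ q\vee1\le X_j<p\Big]. \tag{11}$$

**Step 3: two goods are not too often both valuable.** Let

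$$h_1=\mathbb P(X_j\ge1\mid X_j<p),\qquad \bar c=\mathbb P\Big(\max_{l\ne j}X_l\ge1\ \Big|\ \max_{l\ne j}X_l<p\Big),$$

computed under the prior. On $\{1\le X_j<p\}$, every value below $1$ has rank below $Y_j$, so $c\le\bar c$.

The event $\{S_2\ge p\wedge2\}$ contains $\{M\ge p\}$. It also contains the disjoint event that $M<p$, $X_j\ge1$, and some other value is at least $1$. Since $B_2(X)\le1$,

$$\frac1d+\Big(1-\frac1d\Big)h_1\bar c\le\frac1{p\wedge2}. \tag{12}$$

**Step 4: prices $p\le2$.** By (12), $p\,h_1\bar c\le(d-p)/(d-1)$. So (10) gives

$$D\le p\,\bar c\,h_1F_j(d)\le A(p).$$

It also gives $D\le m(p)$. By (6), $D\le J(p)$, which proves the lemma in this case.

**Step 5: prices $p>2$.** Here $d>2$. Let $\eta=1/(d-1)\in(0,1)$, so that (12) reads $2h_1\bar c\le1-\eta$. We show that the right side of (11) is at most

$$\mathbb E[1-X_j/d;\ q\le X_j<p]. \tag{13}$$

Subtracting the second bound in (6) then proves the lemma. If $h=0$ there is nothing to show, so assume $h>0$.

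*Case $q\ge1$.* Then $h\le h_1$, so $\eta\le1-2hc$ on $\{q\le X_j<p\}$. Let $v=1-F_j(Y_j)/F_j(d)$. Conditional on $q\le X_j<p$, the variable $\xi=v/h$ is uniform on $(0,1)$.

By (2), $F(Y_j)=F(d)(1-v)b$. Together with $F(d)(1+\eta)=1$, this gives

$$1-\frac{Y_j}d=Y_jF(d)(c+bv),\qquad Y_j-1\le Y_jF(d)\,b,\qquad Y_j(\eta+c)\le1+\eta. \tag{14}$$

Using (14), $X_j\le Y_j$, and the elementary bound $b\ln(1/b)\le c-c^2/2$, we get

$$1-\frac{X_j}d-hY_jc-w(Y_j-1)\ln\frac1b\ \ge\ hF(d)\,Y_jQ,\qquad Q:=(1-c)\xi-\eta c+\frac{wc^2}{2h}.$$

It remains to show that $Y_jQ$ has nonnegative conditional mean. Since $\eta\le1-2hc$ and $2h+(1-h)/(2h)\ge3/2$,

$$Q\ge\xi-(1+\xi)c+\tfrac32c^2\ge\xi-\frac{(1+\xi)^2}6=:n(\xi).$$

The function $n$ is increasing on $[0,1]$, with $n(0)=-1/6$ and $n(1/3)>0$. So $Y_jQ\ge n(\xi)$ for $\xi\ge1/3$.

We also have $Y_jQ\ge-1/3$ for every $\xi$. If $Y_j\le2$, this follows from $Q\ge-1/6$. If $Y_j>2$, then (14) gives $Y_jc<1-\eta$, and so

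$$Y_jQ\ge-\eta Y_jc\ge-\eta(1-\eta)\ge-\tfrac14 .$$

The conditional mean of $Y_jQ$ is therefore at least

$$-\frac19+\int_{1/3}^1n(\xi)\,d\xi=-\frac{27}{243}+\frac{32}{243}>0 .$$

*Case $q<1$.* Now $h\ge h_1$. If $(h,w)$ is replaced by $(h_1,1-h_1)$, the previous case with $q=1$ bounds the right side of (11) by $\mathbb E[1-X_j/d;\ 1\le X_j<p]$. Since $\ln(1/b)\ge c$, restoring $(h,w)$ adds at most

$$(h-h_1)\,\mathbb E[c;\ 1\le X_j<p]\le(h-h_1)F_j(d)\,h_1\bar c\le\tfrac12\,\mathbb P(q\le X_j<1).$$

As $d>2$, this is at most $\mathbb E[1-X_j/d;\ q\le X_j<1]$. This gives the bound (13) and completes the proof. $\square$

**Completing the proof of Proposition 1.** Insert Lemma 4 into (8). When $Y_{-j}\le d<\infty$, the event $\{q\le X_j<p\}$ is exactly the event that slice $(j,\theta)$ is exposed. Moreover, $X_j<p$ implies $Y_j\le d$, and hence $Y_{-j}\vee d=Y\vee d$. By independence,

$$\mathbb E[\Phi_j(Y_{-j},p)]\le1+\mathbb E\left[(p-X_j)_+\Big(\frac{\mathbf 1\{(j,\theta)\text{ is exposed}\}}d-\omega_j(Y\vee d)\Big);\ d<\infty\right].$$

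Integrate over $\theta$, sum over $j$, and apply Lemma 2. $\square$

### A.3 Proof of Proposition 2

Fix the ranks, let $x$ be the value vector, and write $\pi_j^\theta=\pi_j^\theta(x_{-j})$. This is a nondecreasing step function of $\theta$.

**Step 1: matching slices by cumulative payment.** Define

$$\gamma_j(\theta)=\int_0^\theta(\pi_j^{\theta'}-x_j)_+\,d\theta',\qquad \Gamma_j(z)=\int_{\{\theta:\,\pi_j^\theta\le z\}}(\pi_j^\theta-x_j)_+\,d\theta,$$

and let $\tau_j(\gamma)=\inf\{z\in[0,\infty):\Gamma_j(z)>\gamma\}$, with $\inf\emptyset=\infty$. By (1), for $z\ge x_j$,

$$\Gamma_j(z)=(z-x_j)\,u_j(z,x_{-j})-\big[u(z,x_{-j})-u(x)\big]. \tag{15}$$

On the set of $\theta$ with $x_j<\pi_j^\theta<\infty$, the map $\gamma_j$ is strictly increasing and piecewise linear. There, $\tau_j(\gamma_j(\theta))=\pi_j^\theta$ for all but finitely many $\theta$. Beyond the range of this map, $\tau_j=\infty$.

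Let $\mathcal E(\gamma)$ be the set of goods $j$ for which $\gamma=\gamma_j(\theta)$ for some exposed slice $(j,\theta)$. Write $d_j=d(\tau_j(\gamma))$. Changing variables from $\theta$ to $\gamma$ gives

$$\Delta=\int_0^\infty\sum_j\Big[\frac{\mathbf 1\{j\in\mathcal E(\gamma)\}}{d_j}-\omega_j(Y\vee d_j)\Big]d\gamma. \tag{16}$$

We show that the integrand is nonpositive outside the finitely many exceptional values of $\gamma$.

**Step 2: an exposed slice is never the cheapest.** Let $j\in\mathcal E(\gamma)$, with slice $\theta$ and price $p=\tau_j(\gamma)$. Take $t$ as in Definition 1, and let $l=i(t)$ and $z=T(t)$. Then $l\ne j$ and $x_l\le z<p$.

Let $x'=(z,x_{-l})$. By exposure, some entry $(a,s)$ that is optimal at $x'$ has $a_j>\theta$. Type $(p,x_{-j})$ can choose this entry, so

$$u(p,x_{-j})\ge u(x')+a_j(p-x_j)-a_l(z-x_l).$$

Since $a_l\le u_l(x')$, equation (15) gives

$$\Gamma_l(z)\ge a_l(z-x_l)-u(x')+u(x)>\theta(p-x_j)-\big[u(p,x_{-j})-u(x)\big]=\gamma .$$

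The last equality follows from (1), because slices below $\theta$ have price at most $p$ and slices above $\theta$ have price at least $p$. Hence

$$\tau_l(\gamma)\le z<\tau_j(\gamma).$$

**Step 3: the cheapest slice covers the others.** Let $l^*$ minimize $\tau_l(\gamma)$ over all goods. By Step 2, $l^*\notin\mathcal E(\gamma)$. Each $j\in\mathcal E(\gamma)$ has $d_j\ge Y\vee d_{l^*}$, and its term in (16) equals

$$\frac1{d_j}-\omega_j(d_j)=\int_{d_j}^\infty\mathbf 1\{i(t)=j\}\,\frac{dt}{t^2}.$$

The sets $\{t:i(t)=j\}$ for $j\in\mathcal E(\gamma)$ are disjoint subsets of $O_{l^*}$. So these terms sum to at most $\omega_{l^*}(Y\vee d_{l^*})$, which is exactly what the term for $l^*$ subtracts. All remaining terms are nonpositive, and therefore $\Delta\le0$. $\square$
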